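# Critical laws for the gap closing in the quasiperiodic Su-Schrieffer-Heeger chain

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the gap $\Delta$ closes in the Su-Schrieffer-Heeger chain with quasiperiodic hopping disorder. For Aubry-André disorder at distance $\epsilon$ from the transition, we express $\ln(1/\Delta)$ as an explicit sum over the continued fraction of the frequency, with a logarithmic error. The formula holds for every irrational frequency and every dimerization. For almost all parameters no critical exponent exists, and $\ln(1/\Delta)$ is typically $c_*\ln(1/\epsilon)\ln\ln(1/\epsilon)$ with an explicit $c_*$. For the golden mean, the gap closes linearly exactly at an explicit countable dense set of dimerizations, and with a strictly larger power at almost every other one. For slowly varying disorder we derive the exponent and amplitude of the critical finite-size gap. All results are proved.

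## I. Introduction

The Su-Schrieffer-Heeger (SSH) chain [1] is the basic example of a topological insulator protected by chiral symmetry. Its edge modes survive weak hopping disorder and disappear at strong disorder [2], as has been seen with ultracold atoms [3].

Liu and Guo [4] studied two deterministic disorders of strength $\delta$ at dimerization $\lambda$. For Aubry-André (AA) disorder they found numerically that the gap closes at $\delta=1+\lambda$, and they posed a conjecture on the transfer-matrix product. For slowly varying disorder they found a closing at $\delta=\lambda$, with a fitted size exponent $0.3356$.

The location of such transitions is now understood. It follows from the Lyapunov exponent of the zero mode [2,5,6], which Kumar *et al.* [7] computed for the AA chain of Ref. [4]. The critical behavior is much less understood. The closest work is that of Crowley, Chandran and Laumann [8] on the equivalent Ising chain at badly approximable frequencies. They showed that zeros of the couplings cause logarithmic wandering, obtained power laws from scaling arguments and numerics, and found a special case in which the wandering cancels. Related variance estimates appear in Ref. [9]. Szabó and Schneider [10] found non-power-law scaling at the localization transition of the on-site AA model.

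This leaves a question: by what law does the gap close at the topological transition? To our knowledge no such law has been proved for this chain. We show that it depends on the arithmetic of both the frequency and the dimerization.

Two ideas from number theory guided us. For the single product $\prod|2\sin\pi n\beta|$, extreme values are governed by the sum of the partial quotients of $\beta$ [11]. Kesten's theorem [12] characterizes bounded discrepancy by a resonance condition. Our problem involves a ratio of shifted sine products with damping, and an operator norm, so we prove the needed estimates directly.

Section II treats the AA disorder and contains the main result, Theorem 1. Section III treats the slowly varying disorder, and Sec. IV concludes.

## II. The AA quasiperiodic disorder

### A. The model and its transition point

The Hamiltonian is
$$H=-\sum_n\left[t_1(x_n)\,c^\dagger_{2n-1}c_{2n}+t_2(x_n)\,c^\dagger_{2n}c_{2n+1}+\mathrm{H.c.}\right],$$
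$$t_1(x)=1-\lambda+\delta\cos2\pi x,\qquad t_2(x)=1+\lambda-\delta\cos2\pi x .$$
Here $x_n=x_0+n\beta$, $\beta\in(0,1)$ is irrational, and $\lambda,\delta>0$. Reference [4] takes $x_0=1/2$ and $\beta=(\sqrt5-1)/2$. For real $x$, we write $\|x\|$ for the distance to the nearest integer and $e(x)=e^{2\pi\mathrm ix}$. The symbol $\asymp$ means that the ratio of the two sides lies between positive constants.

Up to sign, the off-diagonal block of $H$ is
$$(Dw)_n=t_1(x_n)w_n+t_2(x_n)w_{n+1}.$$
Let $\Delta$ be the distance from $0$ to the spectrum of the infinite chain. It is independent of $x_0$, because every orbit is dense. Put
$$\epsilon=1+\lambda-\delta,\qquad f=\ln|t_1/t_2|,\qquad S_nf(x)=\sum_{l=0}^{n-1}f(x+l\beta).$$

For $\epsilon>0$, Jensen's formula gives, as in Ref. [7],
$$-\int_0^1f=\operatorname{arcosh}\frac{1+\lambda}{\delta}-\operatorname{arcosh}\max\left(1,\frac{|1-\lambda|}{\delta}\right)>0 .$$
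Uniform equidistribution, applied to the continuous functions $\max(f,-M)$, gives $\limsup n^{-1}\sup_xS_nf<0$. Hence $D$ has a bounded inverse,
$$(D^{-1}g)_{n+1}=\sum_{m\le n}\Gamma_{nm}g_m,\qquad \Gamma_{nm}=\frac1{t_2(x_m)}\prod_{l=m+1}^n\frac{-t_1(x_l)}{t_2(x_l)}. \tag{1}$$
Its norm $1/\Delta$ lies between its largest entry and the sum of the norms of its diagonals:
$$\sup_{n\ge0,\,x}\frac{e^{S_nf(x+\beta)}}{t_2(x)}\le\frac1\Delta\le\sum_{n\ge0}\sup_x\frac{e^{S_nf(x+\beta)}}{t_2(x)}. \tag{2}$$
In particular $0<\Delta\le\epsilon$.

For $\epsilon\le0$ both hoppings have zeros. Choose $m<n$ with $t_2(x_{m-1})$ and $t_1(x_n)$ arbitrarily small. There is a nonzero $w$ supported on $[m,n]$ with $(Dw)_l=0$ for $m\le l<n$. Then $\|Dw\|/\|w\|$ is arbitrarily small, so $\Delta=0$.

These facts decide the conjecture of Ref. [4] on $|Z_N|=e^{-S_Nf(x_1)}$. For $\epsilon>0$ the product diverges, as conjectured. For $\epsilon\le0$ it has no finite nonzero limit, contrary to the conjecture, because its factors do not tend to $1$.

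For an open chain of $N$ cells, let $E'$ be the first level above the pair of edge modes, that is, the second smallest singular value of the truncated $D$. On vectors supported in $[2,N]$ the truncation acts as $D$, so $E'\ge\Delta$ by the min-max principle. Two trial vectors with well separated supports give $E'\to\Delta$. The gap $2E'$ of Ref. [4] therefore tends to $2\Delta$.

### B. The gap at an arbitrary irrational frequency

For $|1-\lambda|\le\delta<1+\lambda$, define $\kappa>0$ and $b\in[0,1/2]$ by
$$\cosh\kappa=\frac{1+\lambda}\delta,\qquad \cos2\pi b=\frac{\lambda-1}\delta .$$
Then $\kappa$ is the inverse localization length of the edge mode, and $\pm b$ are the zeros of $t_1$. As $\epsilon\to0$ at fixed $\lambda$,
$$\epsilon\asymp\kappa^2,\qquad b=b_0+O(\epsilon),\qquad \lambda=\cot^2\pi b_0,\quad 0<b_0<\tfrac12 .$$
Define
$$\Phi(y;s,\theta)=\ln\frac{|\cos2\pi y-\cos2\pi\theta|}{\cosh s-\cos2\pi y},\qquad W(s,\theta)=\int_0^1\max(\Phi,0)\,dy .$$
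Thus $f=\Phi(\cdot\,;\kappa,b)$. The function $\Phi$ has mean $-s$. It is positive exactly where $2\cos2\pi y>\cosh s+\cos2\pi\theta$, which is a symmetric arc, possibly empty. The weight $W$ is bounded and vanishes for $\cosh s\ge3$.

Let $\beta=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $q_0=1$, and put $\omega_k=q_k\beta-p_k$. We use the standard facts
$$q_{k+2}\ge2q_k,\qquad \frac1{2q_{k+1}}<|\omega_k|<\frac1{q_{k+1}},\qquad a_{k+1}<\frac1{q_k|\omega_k|}<a_{k+1}+2 .$$
Any $q_k$ consecutive orbit points are $2/q_k$-dense, and any $q_{k+1}$ consecutive points are $|\omega_k|$-separated.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $\beta$ be irrational, $|1-\lambda|\le\delta<1+\lambda$ and $\kappa\le1$. Let $Q$ be the smallest $q_k$ with $q_k\ge8/\kappa$. Then*
$$\left|\ln\frac\delta\Delta-\sum_{k\ge0}a_{k+1}\,W(q_k\kappa,\,q_kb)\right|\le C\ln Q. \tag{3}$$

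If $\ln q_{k+1}=O(\ln q_k)$, as holds for almost every $\beta$, the error is $O(\ln(1/\epsilon))$.

*Proof.* Write $Q=q_{K+1}$, $\Phi_k=\Phi(\cdot\,;q_k\kappa,q_kb)$ and $W_k=W(q_k\kappa,q_kb)$. Only $k\le K$ contribute to the sum, which we call $\Sigma$. Put $\Lambda_k=1+\ln(q_{k+1}/q_k)$, so that $\sum_{k\le K}\Lambda_k=O(\ln Q)$.

*Step 1: one-sided smoothing.* Let
$$\ell_s(x)=\ln|1-e^{-s}e(x)|=-\sum_{m\ge1}\frac{e^{-ms}}m\cos2\pi mx .$$
Then $\ell_s=P_s*\ell_0$, where $P_s$ is the Poisson kernel, and
$$\Phi(y;s,\theta)+s=\ell_0(y-\theta)+\ell_0(y+\theta)-2\ell_s(y). \tag{4}$$
For $M>0$ define
$$\ell^M(x)=-\sum_{1\le m<M}\left(1-\frac mM\right)^2\frac{\cos2\pi mx}m,\qquad \rho^M=\ell^M-\ell_0+\frac1M .$$
We have $\rho^M=c_0/2+\sum c_m\cos2\pi mx$, with $c_m=(2M-m)/M^2$ for $m\le M$ and $c_m=1/m$ afterwards. These coefficients are convex and tend to zero. Such a cosine series is nonnegative [13], so $\rho^M\ge0$, with mean $1/M$.

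It follows that $\|\ell^{M'}-\ell^M\|_{L^1}\le2/M$ for $M'\ge M$. If also $M'\le2M$, Bernstein's inequality in $L^1$ bounds the variation of this difference by $8\pi$. Hence $g_k=\ell^{q_{k+1}/2}-\ell^{q_k/2}$ has $L^1$ norm at most $4/q_k$ and variation $O(\Lambda_k)$. Consequently
$$\sum_{l=0}^{q_k-1}|g_k(x+l/q_k)|\le q_k\|g_k\|_{L^1}+\operatorname{Var}g_k=O(\Lambda_k). \tag{5}$$
Moreover $|\hat g_k(m)|\le1/(2|m|)$ and $\sum_{k\le K}g_k=\ell^{Q/2}$.

*Step 2: the contribution of one scale.* The equation $U_k(x+\beta)-U_k(x)=g_k(x)$ is solved by
$$U_k(x)=\sum_{0<|m|<q_{k+1}/2}\frac{\hat g_k(m)\,e(mx)}{e(m\beta)-1}.$$
We claim that, uniformly in $x$,
$$U_k(x)=\frac{\mathcal L(q_kx)}{q_k\omega_k}+O(\Lambda_k),\qquad \mathcal L(y)=\int_0^y\ell_0. \tag{6}$$
We drop the index $k$ from $p,q,\omega$.

First take $m$ not divisible by $q$. Since $|m\omega|<1/2$, we have $\|m\beta\|\ge\|mp/q\|/2$. Replacing $e(m\beta)$ by $e(mp/q)$ in these terms costs at most
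$$C\sum_m\frac{|\omega|}{q\,\|mp/q\|^2}\le C\,\frac{|\omega|}q\cdot\frac{q_{k+1}}q\cdot q^2\le C .$$
For $\zeta^q=1$, the sum $q^{-1}\sum_{l=0}^{q-1}(l-\frac{q-1}2)\zeta^l$ equals $1/(\zeta-1)$ if $\zeta\ne1$, and $0$ if $\zeta=1$. The modified terms therefore add up to
$$\frac1q\sum_{l=0}^{q-1}\left(l-\frac{q-1}2\right)g_k(x+lp/q),$$
which is $O(\Lambda_k)$ by (5).

Next take $m=lq$. Here
$$\hat g_k(lq)=-\frac{(1-2|l|q/q_{k+1})^2}{2|l|q},\qquad \frac1{e(l\omega)-1}=\frac1{2\pi\mathrm il\omega}+O(1).$$
The $O(1)$ terms contribute $O(\Lambda_k)$. Removing the squared factor and extending the sum to all $l\ne0$ costs at most
$$\frac C{q|\omega|}\sum_{l\ge1}\frac{\min(1,4lq/q_{k+1})}{l^2}=O(\Lambda_k).$$
What remains is the Fourier series of $\mathcal L(qx)/(q\omega)$. This proves (6).

Now put $\rho=\rho^{Q/2}$ and
$$\tilde f(x)=-\kappa+\ell^{Q/2}(x-b)+\ell^{Q/2}(x+b)-2(P_\kappa*\ell^{Q/2})(x),$$
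so that
$$f(x)=\tilde f(x)-\rho(x-b)-\rho(x+b)+2(P_\kappa*\rho)(x). \tag{7}$$
Convolution with $P_\kappa$ preserves the error bound in (6), and it turns $\ell_0(q_kx)$ into $\ell_{q_k\kappa}(q_kx)$. Telescoping and using (4), we obtain for all $n$ and $x$
$$S_n\tilde f(x)=\sum_{k<K}I_k[\Phi_k+q_k\kappa]+I_K[\Phi_K]+O(\ln Q), \tag{8}$$
where
$$I_k[F]=\frac1{q_k\omega_k}\int_{q_kx}^{q_kx+n\omega_k}F(y)\,dy .$$
The drift $-n\kappa=-I_K[q_K\kappa]$ has been absorbed in the last scale.

*Step 3: upper bound.* The nonnegative function $P_\kappa*\rho$ has mean $2/Q$. Its variation is at most $(4/Q)\coth(\kappa/2)\le3/2$. The Denjoy–Koksma inequality [14] states that $|S_QF-Q\int F|\le\operatorname{Var}F$. It gives $2S_n(P_\kappa*\rho)\le7(1+n/Q)$. By (7),
$$S_nf+\frac nQ\le S_n\tilde f+I_K[8q_K/Q]+7 .$$
If a $1$-periodic function has nonpositive mean, its integral over any interval is at most the integral of its positive part over one period. Apply this in (8) to $\Phi_k+q_k\kappa$ for $k<K$, and to $\Phi_K+8q_K/Q$. The latter has nonpositive mean because $Q\kappa\ge8$. We get
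$$S_nf+\frac nQ\le\sum_{k\le K}\frac{W_k}{q_k|\omega_k|}+\sum_{k<K}\frac\kappa{|\omega_k|}+\frac8{Q|\omega_K|}+O(\ln Q).$$
The second sum is at most $8\kappa q_K<64$, and the next term is at most $16$. Therefore
$$S_nf\le\Sigma-\frac nQ+O(\ln Q).$$
Since $t_2/\delta\ge\kappa^2/2\ge Q^{-2}$, Eq. (2) gives $\ln(\delta/\Delta)\le\Sigma+O(\ln Q)$.

*Step 4: lower bound.* Let $(-y_k,y_k)$ be the arc on which $\Phi_k>0$, and put $\tau_k=y_k\operatorname{sgn}\omega_k$. We construct one orbit segment that is nearly optimal at all scales simultaneously.

Start from a solution of $q_0x\equiv-\tau_0\pmod 1$. For $k=1,\dots,K$, move to the nearest solution of $q_kx\equiv-\tau_k$. The $k$th move is at most $1/(2q_k)$, so the final point $x_*$ satisfies
$$\|q_kx_*+\tau_k\|\le2q_k/q_{k+1}\qquad(k\le K).$$
Choose $n=\lfloor2y_K/|\omega_K|\rfloor+l$, with $0\le l<q_K$, such that $x_*+n\beta$ is within $2/q_K$ of $-x_*$ modulo $1$. Then $n\le3Q$ and $n\omega_K=2\tau_K+O(q_K/Q)$.

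Let $|x-x_*|\le1/Q$. For $k<K$, the endpoints in $I_k$ equal $-\tau_k$ and $\tau_k$ modulo $1$, up to $O(q_k/q_{k+1})$. This suffices because the integrand has mean zero. For $k=K$ the same holds after a common integer translation of both endpoints.

Since $q_k\kappa\le8$, Eq. (4) gives $\int_J|\Phi_k|\le C|J|\ln(2+1/|J|)$ on every interval $J$. The endpoint errors thus cost $O(\Lambda_k)$ at scale $k$. Hence
$$S_n\tilde f(x)\ge\Sigma-O(\ln Q).$$

Finally, average over $|x-x_*|\le1/Q$. The $n\le3Q$ translates of this interval along the orbit have bounded overlap. The average of $S_n\rho(x\pm b)$ is therefore at most $CQ\int\rho=O(1)$. By (7), some $x$ has $S_nf(x)\ge\Sigma-O(\ln Q)$. Since $t_2/\delta\le3$, Eq. (2) completes the proof. ∎

### C. Power laws and typical frequencies

We first evaluate $W_*(\theta)=W(0,\theta)$. For $0<\theta<1/2$ the positive arc is $|y|<y_*$, where $\sqrt2\sin\pi y_*=\sin\pi\theta$. The integrand vanishes at its ends, so
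$$W_*'(\theta)=2\ln\frac{\sin\pi(\theta+y_*)}{\sin\pi(\theta-y_*)}=4\operatorname{arsinh}(\cos\pi\theta).$$
Thus $W_*$ is Lipschitz and $W_*(\theta)\asymp\|\theta\|$. Its mean is
$$\overline W=\frac8{\pi^2}\int_0^{\pi/2}t\operatorname{arsinh}(\sin t)\,dt .$$
Also $0\le W_*(\theta)-W(s,\theta)\le s$, because $\Phi(\cdot\,;0,\theta)-\Phi(\cdot\,;s,\theta)$ is nonnegative and has mean $s$.

Put $\Sigma_K=\sum_{k<K}a_{k+1}W_*(q_kb_0)$. Replacing $W_k$ by $W_*(q_kb_0)$ for all $k<K$ costs $O(\kappa q_K)$. Theorem 1 therefore gives
$$\Sigma_K-C\ln Q\le\ln\frac1\Delta\le\Sigma_K+Ca_{K+1}+C\ln Q, \tag{9}$$
where constants may now depend on $\lambda$. When $8/\kappa=q_{K+1}$, the last term can be replaced too, and
$$\ln(1/\Delta)=\Sigma_{K+1}+O(\ln q_{K+1}). \tag{10}$$

**Theorem 2.**

*(a) If the averages $(a_1+\dots+a_K)/K$ are bounded, then for every $\lambda$ there is $C$ such that $\epsilon^C\le\Delta\le\epsilon$ for small $\epsilon$. If they are unbounded, then for almost every $\lambda$ no bound $\Delta\ge\epsilon^C$ holds as $\epsilon\to0$.*

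*(b) As $\epsilon\to0$,*
$$\frac{\ln(1/\Delta)}{\ln(1/\epsilon)\,\ln\ln(1/\epsilon)}\longrightarrow c_*=\frac{48}{\pi^4}\int_0^{\pi/2}t\operatorname{arsinh}(\sin t)\,dt$$
*in measure on $(\beta,b_0)\in(0,1)\times(0,1/2)$. For almost every $(\beta,\lambda)$ the lower limit of this ratio equals $c_*$. In particular the gap closes faster than every power of $\epsilon$.*

*Proof.* (a) With bounded averages, the right side of (9) is $O(K+1)=O(\ln(1/\epsilon))$.

Otherwise put $A_K=a_1+\dots+a_K$. Since $\ln q_K\le K\ln(1+A_K/K)$, we have $A_K/\ln q_K\to\infty$ along a subsequence. Take $b_0$ uniform and fix $\eta>0$. By Markov's inequality, with probability at least $1-4\eta$, the indices with $\|q_kb_0\|\ge\eta$ carry at least half of the weight $A_K$. In that case $\Sigma_K\ge c\eta A_K$. By Fatou's lemma this happens infinitely often along the subsequence with probability at least $1-4\eta$. Now use (10) and let $\eta\to0$.

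(b) Give $\beta$ the Gauss measure. We use three classical facts [15]:

- $\mathbb P(a_k\ge j)=\log_2(1+1/j)$.
- The $a_k$ are $\psi$-mixing at an exponential rate.
- $k^{-1}\ln q_k\to\pi^2/(12\ln2)$ almost surely.

Put $a_k'=\min(a_k,k)$. Then $\mathbb Ea_k'=\log_2(k+1)$ and $\mathbb E(a_k')^2=O(k)$. The sum $X_K=\sum_{k<K}a'_{k+1}W_*(q_kb_0)$ has mean asymptotic to $\overline WK\log_2K$.

For fixed $\beta$ and $k<l$, the covariance of $W_*(q_kb_0)$ and $W_*(q_lb_0)$ is $O(q_k/q_l)$. Indeed, the first factor varies by that amount over a period of the second. Together with mixing, this gives $\operatorname{Var}X_K=O(K^2)$. Chebyshev's inequality and the Borel–Cantelli lemma apply along every geometric sequence of $K$. Monotonicity of $X_K$ then gives
$$X_K\sim\overline WK\log_2K\quad\text{almost surely}.$$

Next, $0\le\Sigma_K-X_K\le C\sum_{k\le K}(a_k-a_k')$. With probability tending to one, $\max_{k\le K}a_k\le K\sqrt{\ln K}$. Moreover
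$$\mathbb E\sum_{k\le K}\left[\min(a_k,K\sqrt{\ln K})-a_k'\right]=O(K\ln\ln K).$$
So $\sum_{k\le K}(a_k-a_k')$ and $\max_{k\le K}a_k$, both increasing in $K$, are $o(K\ln K)$ in probability.

In (9) we have, almost surely, $K\sim(6\ln2/\pi^2)\ln(1/\epsilon)$ and $\ln Q=O(\ln(1/\epsilon))$. This gives convergence in measure to $6\overline W/\pi^2=c_*$. Since $\Sigma_K\ge X_K$, the lower limit is almost surely at least $c_*$. Convergence in measure gives almost sure convergence along a subsequence, so equality holds. ∎

### D. The golden mean and other frequencies of bounded type

When the $a_k$ are bounded, the error in (3) is as large as the sum. A finer argument compares $\Delta$ directly with the bound $\Delta\le\epsilon$.

**Theorem 3.** *Suppose $a_k\le\bar a$ for all $k$, and put*
$$\Theta(\epsilon)=\sum_{q_k\le\epsilon^{-1/2}}\|q_kb_0\| .$$
*There are $c,C>0$, depending only on $\bar a$ and $\lambda$, such that for small $\epsilon$*
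$$c\,\Theta(\epsilon)-C\le\ln\frac\epsilon\Delta\le C\,\Theta(\epsilon)+C. \tag{11}$$
*Consequently:*

*(a) $\Delta\asymp\epsilon$ if and only if $\lambda=\cot^2(\pi j\beta)$ for some integer $j\ge1$. Otherwise $\Delta=o(\epsilon)$.*

*(b) For almost every $\lambda$, and for every $\lambda$ with rational $b_0$, there is $c'>0$ such that $\Delta\le\epsilon^{1+c'}$ for small $\epsilon$. This includes $\lambda=1$, the case analyzed in Ref. [4].*

*(c) For a dense $G_\delta$ set of $\lambda$, the ratio $\ln\Delta/\ln\epsilon$ has no limit.*

*Proof.* We now have $q_{k+1}\asymp q_k$ and $\|m\beta\|\ge c/|m|$ for $m\neq0$. In this proof $K$ is defined by $q_K\le1/\kappa<q_{K+1}$.

*Step 1: active scales.* Put $\theta_*=1/(\bar a+2)$. Call $k$ active if $\|q_kb\|\ge\theta_*$, and let $A$ be the number of active $k\le K$. The following argument is classical (cf. Ref. [16]).

Suppose that all $k\in[k_1,k_2]$ are inactive, with $k_2>k_1$. Write $q_kb=n_k+\theta_k$ with $n_k$ an integer and $|\theta_k|<\theta_*$. For $k_1<k<k_2$, the number $\theta_{k+1}-a_{k+1}\theta_k-\theta_{k-1}$ is an integer of modulus less than $1$, so it vanishes. Hence $n_k$ obeys the recurrence of the convergents, and $n_k=j'q_k+jp_k$ for some integers $j',j$. Thus
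$$\theta_k=q_k\eta+j\omega_k,\qquad \eta=b-j'-j\beta .$$
Use $|q_{k+1}\omega_k-q_k\omega_{k+1}|=1$ to solve for $j$ at the first two indices and for $\eta$ at the last two. This gives
$$|j|\le q_{k_1+1},\qquad \|b-j\beta\|\le|\eta|\le1/q_{k_2}. \tag{12}$$
In particular the sum of $\|q_kb\|$ over such a run is at most $8$. Also $\sum_{k\le K}q_k|b-b_0|=O(\kappa)$. Therefore $A+1\asymp\Theta+1$.

*Step 2: a regularized zero mode.* For $0<s\le1$ and $z=2\pi\mathrm ix-s$, put
$$G=-\sum_{m\ge1}\frac{e^{mz}}{m\,(e(m\beta)-1)},\qquad G_s(x)=\operatorname{Re}G .$$
Then $G_s(x+\beta)-G_s(x)=\ell_s(x)$. We claim that
$$|\partial_xG_s|+|\partial_sG_s|\le C/s. \tag{13}$$
Let $F=\partial_z^2G$ and $n=\lceil1/s\rceil$. We have
$$|F(x+\beta)-F(x)|=\frac1{2\cosh s-2\cos2\pi x}\le\frac C{s^2+\|x\|^2}.$$
Any $n$ consecutive orbit points are $cs$-separated. Hence $|F(x+l\beta)-F(x)|\le Cs^{-2}$ for $0\le l<n$. Separation also gives $\sum_{m\le M}\|m\beta\|^{-2}\le CM^2$, so
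$$\left|\frac1n\sum_{l=0}^{n-1}F(x+l\beta)\right|\le\frac Cn\sum_{m\ge1}\frac{me^{-ms}}{\|m\beta\|^2}\le\frac C{s^2}.$$
Thus $|F|\le Cs^{-2}$, and integration from $s=1$ proves (13).

Let $\mu_s(x)=(2\cosh s-2\cos2\pi x)^{1/2}=e^{\ell_s(x)+s/2}$. It increases with $s$, and
$$e^{f(x)}=\frac{\mu_0(x-b)\,\mu_0(x+b)}{\mu_\kappa(x)^2}.$$
Define
$$\psi_s(x)=e^{G_s(x-b)+G_s(x+b)-2G_s(x)},\qquad \chi_s(x)=\frac1{\mu_s(x)^2\,\psi_s(x+\beta)},$$
$$Y(b,s)=s\,\|\psi_s\|_{L^2}\|\chi_s\|_{L^2}.$$
Both $G_s$ and $\ln\mu_s$ satisfy (13). This yields the following *stability* property. If $x$ and $b$ move by $O(s)$ and $s$ changes by a bounded factor, then $\psi_s$, $\chi_s$ and $Y$ change by bounded factors.

*Step 3: lower bound in (11).* Take $x_0=0$ and put
$$r_n=e^{S_nf(\beta)},\qquad \mathcal M(P)=\sum_{0\le n<P}r_n^2 .$$
The column $m=0$ of (1) gives $(\epsilon/\Delta)^2\ge\mathcal M(P)$ for every $P$. Also $\mathcal M(1)=1$.

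Fix $k_0$ so that $4q_{k-k_0}\le\theta_*q_k$ for all $k\ge k_0$. For an active $k\in[k_0,K]$, put $q=q_{k-k_0}$ and $s=1/q\ge\kappa$. For $1\le l<2q$,
$$\|l\beta\pm b\|\ge\frac{\|q_kb\|-l|\omega_k|}{q_k}\ge\frac{\theta_*}{2q_k}\ge cs .$$
Now $\ln(\mu_s/\mu_0)\le Cs^2/\|x\|^2$, and the points $l\beta$ are $cs$-separated. Replacing $\mu_0$ by $\mu_s$ along these points therefore costs a bounded factor in total. Since also $\mu_\kappa\le\mu_s$, we get for $0\le n<q$
$$r_{n+q}\ge c\,r_n\,\frac{\psi_s((n+1+q)\beta)}{\psi_s((n+1)\beta)}\ge c\,r_n .$$
The last step uses stability and $\|q\beta\|\le s$.

Hence $\mathcal M(q_{k-k_0+2})\ge\mathcal M(2q)\ge(1+c)\mathcal M(q)$. Using every second active index gives $\ln(\epsilon/\Delta)\ge cA-C$.

*Step 4: reduction of the upper bound to $Y$.* Since $\mu_0\le\mu_{\kappa/2}$,
$$f(x)\le-\frac\kappa2+\ell_{\kappa/2}(x-b)+\ell_{\kappa/2}(x+b)-2\ell_\kappa(x).$$
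Telescope this inequality, and use $G_{\kappa/2}=G_\kappa+O(1)$ and $t_2=\delta\mu_\kappa^2/2$. The result is
$$|\Gamma_{nm}|\le Ce^{-\kappa(n-m)/2}\,\psi_\kappa(x_{n+1})\,\chi_\kappa(x_m).$$
Divide the chain into blocks of $\lceil1/\kappa\rceil$ cells. By separation and stability, the sum of $\psi_\kappa^2$ over a block is at most $C\kappa^{-1}\|\psi_\kappa\|_{L^2}^2$, and likewise for $\chi_\kappa$. The part of $\Gamma$ joining blocks at distance $d$ thus has Hilbert–Schmidt norm at most $Ce^{-d/2}\kappa^{-2}Y(b,\kappa)$. Summing over $d$ gives
$$\epsilon/\Delta\le CY(b,\kappa). \tag{14}$$

*Step 5: $Y$ does not grow across inactive scales.* For $b=j\beta$ with $j\ge1$, telescoping gives
$$\psi_s(x)=\frac{\prod_{l=0}^{j-1}\mu_s(x+l\beta)}{\prod_{l=1}^{j}\mu_s(x-l\beta)},\qquad \chi_s(x)=\frac{\prod_{l=1}^{j-1}\mu_s(x-l\beta)}{\prod_{l=0}^{j}\mu_s(x+l\beta)}.$$
Let $s\le\sigma\le1/j$. The numerators increase with $s$. The zeros of each denominator at $s=0$ are simple and $c\sigma$-separated. Moreover $\mu_\sigma^2/\mu_s^2\le1+C\sigma^2/(s^2+\|x\|^2)$. All denominator factors except the nearest one therefore change by a bounded factor in total. If $d(x)$ is the distance to the nearest zero, then
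$$\psi_s(x)^2\le C\psi_\sigma(x)^2\left(1+\frac{\sigma^2}{s^2+d(x)^2}\right).$$
By stability, $\psi_\sigma$ is constant up to bounded factors within distance $\sigma$ of each zero. Integration gives $s\|\psi_s\|_{L^2}^2\le C\sigma\|\psi_\sigma\|_{L^2}^2$. The same holds for $\chi$, so
$$Y(j\beta,s)\le CY(j\beta,\sigma). \tag{15}$$
This covers negative $j$ too, since $Y$ is even in $b$.

Consider an inactive run $[k_1,k_2]$ with $k_2>k_1$. If $j\ne0$ in (12), use (15) with $s=1/q_{k_2}$ and $\sigma=1/q_{k_1+1}$. With stability this gives
$$Y(b,1/q_{k_2})\le CY(b,1/q_{k_1}).$$
If $j=0$, then $q_{k_2}\le1/b\le C$, and stability alone gives the same bound.

There are at most $A+1$ maximal inactive runs in $[0,K]$, and at most $2A$ other steps from $k$ to $k+1$. Each costs a bounded factor. Since $Y(b,1)\le C$, we get $Y(b,\kappa)\le C^{A+1}$. With (14), this proves (11).

*Step 6: consequences.* If $b_0\equiv\pm j\beta\pmod 1$, then $\|q_kb_0\|\le j/q_{k+1}$ is summable. Conversely, summability gives an infinite inactive run for $b_0$, and then $\eta=0$ in (12). This proves (a).

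If $b_0$ is rational with denominator $d$, then $\|q_kb_0\|\ge1/d$ for at least one of any two consecutive $k$, because consecutive $q_k$ are coprime. For almost every $b_0$, the covariance bound used in Theorem 2 gives $\sum_{k<K}\|q_kb_0\|\sim K/4$. In both cases $\Theta\asymp\ln(1/\epsilon)$, which proves (b).

For (c), fix a small $c>0$ and an integer $n$. Consider the set of $b_0$ with $\Theta(\epsilon)<n^{-1}\ln(1/\epsilon)$ for some $\epsilon<1/n$, and the set with $\Theta(\epsilon)>c\ln(1/\epsilon)$ for some $\epsilon<1/n$. Both are open, and both are dense by the two preceding paragraphs. On the intersection of all these sets, (11) shows that $\ln\Delta/\ln\epsilon$ has lower limit $1$ and upper limit greater than $1$. ∎

The resonance in (a) is the counterpart of the zero-wandering case of Ref. [8]. Theorem 3 shows that, at bounded type, it is the only way for the gap to close linearly.

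## III. The slowly varying quasiperiodic disorder

Now take $t_1=1-u_n$ and $t_2=1+u_n$, where $u_n=\lambda+\delta\cos(2\pi\beta n^v)$ and $0<v<1$. At the closing point $\delta=\lambda$ of Ref. [4],
$$u_n=2\lambda\cos^2(\pi\beta n^v).$$
The local mass then has double zeros. The relevant length is the one given by the scaling theory of inhomogeneous critical chains [17],
$$h=(4\pi^2\lambda\beta^2v^2)^{-1/3}N^{2(1-v)/3}.$$
Let $E_0=\inf\|\varphi'+x^2\varphi\|^2/\|\varphi\|^2$ on $L^2(\mathbb R)$. This is the lowest eigenvalue of $-d^2/dx^2+x^4-2x$. It is positive because $e^{-x^3/3}$ is not square integrable.

**Theorem 4.** *At $\delta=\lambda$, the open chain of $N$ cells satisfies*
$$E'\sim\sqrt{E_0}\,(4\pi^2\lambda\beta^2v^2)^{1/3}\,N^{-2(1-v)/3}\qquad(N\to\infty).$$

For $v=1/2$ the exponent is exactly $1/3$, which explains the fitted value $0.3356$ of Ref. [4].

*Proof.* After the change $w_n\to(-1)^nw_n$,
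$$|(Dw)_n|=|w_{n+1}-w_n+u_n(w_n+w_{n+1})| .$$
Regard $u$ as a function of a real index. Near a zero $n_*$ with $n_*/N\to\tau\in(0,1]$, we have locally uniformly
$$2h\,u_{n_*+hx}\to\gamma x^2,\qquad \gamma=\tau^{2v-2}\ge1. \tag{16}$$
The zeros near $N$ have spacing of order $N^{1-v}$, and $h\ll N^{1-v}\ll N$. Place trial vectors $\varphi((n-n_*)/h)$, with $\varphi$ smooth and compactly supported, at two interior zeros with $\tau=1$. The min-max principle gives $\limsup hE'\le\sqrt{E_0}$.

For the reverse bound it suffices to treat $w$ supported in $[2,N]$. Take a partition $\sum_l\zeta_l^2=1$ with supports of length $2Rh$ and slopes $O(1/(Rh))$. Since $\sum_l\zeta_l(n)\zeta_l(n+1)=1-O((Rh)^{-2})$,
$$\sum_l\|D\zeta_lw\|^2\le\|Dw\|^2+C(Rh)^{-2}\|w\|^2. \tag{17}$$
A vector supported in one window is recovered from its image under $D$ by the kernel (1), restricted to that window and the preceding cell. Call this restriction $\Gamma_J$. Its entries obey
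$$|\Gamma_{nm}|\le\prod_{l=m+1}^n\frac{|1-u_l|}{1+u_l}\le\exp\Big(-c\sum_{l=m+1}^nu_l\Big)\le1 .$$
We claim that $\limsup\|\Gamma_J\|/h\le E_0^{-1/2}$ along every sequence of windows, for fixed $R$. After passing to a subsequence, there are three cases.

1. The window is within $O(h)$ of a zero with $\tau>0$. By (16), the rescaled product converges boundedly to $e^{-\gamma(x^3-y^3)/3}$ for $y<x$. It therefore converges in Hilbert–Schmidt norm. The limit is a compression of $(d/dx+\gamma x^2)^{-1}$, whose norm is $\gamma^{-1/3}E_0^{-1/2}\le E_0^{-1/2}$.

2. The window is at a position of order $N$, and its distance from the zeros is $\gg h$. Then $hu_n\to\infty$ uniformly on it.

3. The window is at a position $o(N)$. On the upper half of any subinterval of length $\eta h$, the increments of $\pi\beta n^v$ are comparable to a number $d$ with $N^{v-1}\ll d\ll1$. Pair cells at a distance equal to a small multiple of $\min(1/d,\eta h)$, and use $\cos^2\alpha+\cos^2\alpha'\ge\frac12\sin^2(\alpha-\alpha')$. The sum of $u_n$ over the subinterval is then at least $c_\eta h\min(1,d^2h^2)$, which diverges.

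In cases 2 and 3, the rescaled kernel is bounded and tends to zero off the diagonal, so its Hilbert–Schmidt norm tends to zero. This proves the claim. Equation (17) now gives $\liminf(hE')^2\ge E_0-C/R^2$, and we let $R\to\infty$. ∎

## IV. Conclusions

We have proved laws for the closing of the gap in both chains of Ref. [4].

(1) For AA disorder, the transition point $\delta=1+\lambda$ is the same for all irrational frequencies, but the critical behavior is not. Equation (3) gives the gap for every frequency. For almost every dimerization, a power-law lower bound holds exactly when the partial quotients have bounded averages. For typical parameters the dynamical exponent is infinite, and $\ln(1/\Delta)$ follows the law $c_*\ln(1/\epsilon)\ln\ln(1/\epsilon)$.

(2) For the golden mean and every other frequency of bounded type, the departure from linear closing is governed by $\sum\|q_kb_0\|$. The closing is linear exactly at $\lambda=\cot^2(\pi j\beta)$.

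(3) For slowly varying disorder, the critical gap decays as $N^{-2(1-v)/3}$. Its amplitude is fixed by a quartic oscillator.

At the golden mean, our bounds place $\ln\Delta/\ln\epsilon$ in a compact subinterval of $(1,\infty)$ for almost every $\lambda$ and small $\epsilon$. Whether this ratio converges for almost every $\lambda$, and to what value, remains open.
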